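\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theo*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\cf}{{\mathcal F}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\begin{document}

\title[The regrafting identity for L\'evy trees]{A short proof of the
regrafting identity for the record process on a L\'evy tree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Abraham and Delmas showed that the sub-trees removed during the pruning
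of a L\'evy tree, once regrafted along a branch of suitable length, form
a copy of the L\'evy tree with a uniformly chosen leaf. We give a short
proof of this theorem in its full generality. We work under a size-biased
probability measure, for which the removed sub-trees appear along the
branch at a constant rate. The theorem then reduces to a linear integral
equation in one variable.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

L\'evy trees are the random real trees that encode the genealogy of
continuous state branching processes, see \cite{lglj,dlg02,dlg05}. Their
distribution is specified by a branching mechanism
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2
+\int_{(0,+\infty)}\left(\expp{-\lambda r}-1+\lambda r\right)\pi(dr),
\]
where $\alpha,\beta\ge 0$ and $\int (r\wedge r^2)\,\pi(dr)<+\infty$.
Throughout the paper $\psi$ satisfies the Grey condition
$\int^{+\infty}d\lambda/\psi(\lambda)<+\infty$, which makes the tree
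compact. We write $\N$ for the excursion measure of the L\'evy tree
$\ct$, $\bm$ for its mass measure and $\sigma$ for its total mass.

Meir and Moon \cite{mm} asked how many random cuts it takes to isolate
the root of a tree, when only the component of the root is kept after
each cut. For conditioned Galton-Watson trees with finite variance,
Janson \cite{j} obtained a Rayleigh limit, which is also the law of the
height of a random leaf of Aldous's tree. Addario-Berry, Broutin and
Holmgren \cite{abh} explained this coincidence for Cayley trees and for
Aldous's tree: the discarded pieces, laid out along a path, form a copy
of the original tree. Abraham and Delmas \cite{ad13} extended this to all
compact L\'evy trees. Our aim is to give a short proof of their theorem.

The cuts are those of the pruning procedure of \cite{adv,ad12}. Marks fall
on the skeleton and on the infinite nodes of $\ct$ in a Poissonian way,
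and the tree is cut at each mark. Let $\sigma_q$ be the mass still
attached to the root at time $q$, and let $\ct^i$, $i\in I^R$, be the
sub-trees that are detached from the root, at respective times
$\theta_i$. Put
\[
\Theta_q=\int_q^{+\infty}\sigma_r\,dr
\quad\text{and}\quad \Theta=\Theta_0.
\]
Take a branch $B^R$ of length $\Theta$, rooted at one end, and graft each
$\ct^i$ on it at height $\Theta_{\theta_i}$. Call the result $\ct^R$.

\begin{theo*}[\cite{ad13}]
Let $B$ be the branch joining the root of $\ct$ to a leaf sampled from
$\bm/\sigma$. The pairs $(B^R,\ct^R)$ and $(B,\ct)$ have the same
distribution under $\N$.
\end{theo*}

\begin{cor*}[\cite{ad13}]
Under $\N$, the variable $\Theta$ has the same distribution as the height
of a leaf sampled from $\bm/\sigma$.
\end{cor*}

Related identities are known for the cut-trees of Aldous's tree
\cite{bm} and of stable trees \cite{d}. Broutin and Wang \cite{bw} proved
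the analogue of the theorem for inhomogeneous continuum random trees, by
discrete approximation. For a general $\psi$, we know of no proof other
than the original one. That proof has three stages. A truncated Laplace
functional is first differentiated in two parameters, with estimates on
the higher derivatives of $\psi$, and this gives an implicit identity
(\cite{ad13}, Proposition 4.2). A special case of the identity gives the
law of $(\sigma,\Theta)$. The general case is then solved by conditioning
on $(\sigma,\Theta)$, inverting a Laplace transform and removing
regularity assumptions on the test functions.

We start from the same three known facts as \cite{ad13}: the Bismut
decomposition, the law of the pruned tree, and the compensation formula
of \cite{adh}. The obstacle is that, under $\N$, the rate at which a tree
is grafted on $B^R$ depends on the time at which it was cut, whereas the
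rate in the Bismut decomposition is constant. We remove this dependence
by passing to the probability measure
\[
\Q_p=\psi'(p)\,\sigma\expp{-\psi(p)\sigma}\,\N,\qquad p>0.
\]
An elementary exchange formula (Lemma \ref{lem:exchange}) shows that
under $\Q_p$, as one moves up $B^R$, the trees are grafted at a constant
rate and the branch ends at a constant rate. The theorem follows from the
equation $y(t)=1-\int_0^t g(h)y(h)\,dh$. None of the three stages above
is needed, and no result proved in \cite{ad13} is used.

Several ideas are borrowed. Differentiating the Girsanov formula in the
pruning parameter, and comparing with the compensation formula, is
already a step in the proof of Proposition 4.2 of \cite{ad13}. The change
made here is to apply it to additive functionals rather than to
exponential ones, and to read the outcome as a statement on $\Q_p$. The
size-biased tree appears in \cite{ad12}, in connection with the pruning
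of an infinite tree. Lemma \ref{lem:exchange} is in the spirit of Neveu's
exchange formula \cite{n}, the clock $\Theta_q$ is that of Lamperti
\cite{l}, and our last step is the classical argument for Watanabe's
characterization of Poisson processes \cite{w}.

Section \ref{sec:levy} recalls the facts we use on L\'evy trees and their
pruning. The theorem is stated precisely in Section \ref{sec:result}, and
Section \ref{sec:proof} contains the whole proof. Section \ref{sec:comp}
is optional: it derives the compensation formula from the other two
facts, so that the argument can be made independent of \cite{adh}.

\section{L\'evy trees and their pruning}
\label{sec:levy}

\subsection{Real trees}

Let $\T$ be the Polish space of compact rooted real trees carrying a
finite measure, up to isometries preserving the root and the measure, see
\cite{adh}. The root is denoted by $\emptyset$, and the total mass of
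$T\in\T$ by $\sigma(T)$. We write $\lb\emptyset,x\rb$ for the path from
the root to $x$, and $\lb\emptyset,x\lb$ for this path without $x$. The
skeleton is the set of points that are not leaves, and it carries the
length measure $\ell$. Grafting a tree at a point $x$ means identifying
its root with $x$, and adding the mass measures. For a measure $z$ and a
function $\Phi\ge 0$, we set $\langle z,\Phi\rangle=\int\Phi\,dz$.

\subsection{Measures on L\'evy trees}

We refer to \cite{dlg02,dlg05} for the following facts. The function
$\psi$ is a smooth increasing bijection of $(0,+\infty)$, and $\psi'$ is
positive there and tends to $+\infty$. Under the $\sigma$-finite measure
$\N=\N^\psi$ on $\T$, the measure $\bm$ is carried by the leaves and has
full support, $0<\sigma<+\infty$, and for $q>0$:
\begin{equation}
\label{eq:sigma}
\N\left[1-\expp{-\psi(q)\sigma}\right]=q,
\qquad
\N\left[\sigma\expp{-\psi(q)\sigma}\right]=\frac{1}{\psi'(q)}.
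\end{equation}
Let $v(\varepsilon)$ be the $\N$-measure of the set of trees higher than
$\varepsilon$. Each node $x$ of infinite degree has a mass $\Delta_x$. It
is the limit, as $\varepsilon\to0$, of the number of sub-trees above $x$
that are higher than $\varepsilon$, divided by $v(\varepsilon)$.

Let $\P_r$ be the law of the tree obtained by gluing at their roots the
atoms of a Poisson point measure with intensity $r\N$. Define
\[
\bN=2\beta\,\N+\int_{(0,+\infty)}r\pi(dr)\,\P_r .
\]
Then $\bN[\sigma=0]=0$, and \eqref{eq:sigma} gives:
\begin{equation}
\label{eq:bN}
\bN\left[1-\expp{-\psi(q)\sigma}\right]
=2\beta q+\int_{(0,+\infty)}(1-\expp{-qr})\,r\pi(dr)=\psi'(q)-\alpha .
\end{equation}
In particular, $\bN[\sigma>\varepsilon]$ is finite for every
$\varepsilon>0$.

\subsection{Bismut decomposition}

Given $\ct$, sample a leaf $U$ from $\bm/\sigma$, and let $H$ be its
height. For each branching point of $B=\lb\emptyset,U\rb$, record its
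height and the tree formed by all the components of $\ct\setminus B$
attached to it. These pairs are the atoms of a point measure $\cz^B$ on
$\R_+\times\T$. Grafting them on a branch of length $H$ gives back
$(B,\ct)$.

\begin{theo}[\cite{dlg05}, Theorem 4.5]
\label{theo:Bismut}
Under the measure $\sigma\N$, the height $H$ has density
$\expp{-\alpha h}$ on $\R_+$. Given $H$, the measure $\cz^B$ is a Poisson
point measure on $[0,H]\times\T$ with intensity $dh\,\bN[dT]$.
\end{theo}

The total mass $\sigma$ is the sum of the masses of the trees of $\cz^B$.
So, by the exponential formula, for $\lambda>0$, $\rho\ge0$ and a
measurable $\Phi\ge 0$ on $\R_+\times\T$:
\begin{equation}
\label{eq:Bismut}
\N\left[\sigma\expp{-\lambda\sigma-\rho H-\langle\cz^B,\Phi\rangle}\right]
=\int_0^{+\infty}\exp\left(-\rho t-\int_0^t g(h)\,dh\right)dt,
\end{equation}
where
\begin{equation}
\label{eq:g}
g(h)=\alpha+\bN\left[1-\expp{-\lambda\sigma-\Phi(h,\ct)}\right].
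\end{equation}

\subsection{Pruning}

Given $\ct$, the mark process $M$ is a Poisson point measure on
$\R_+\times\ct$ with intensity $d\theta\,\mu(dy)$, where
\[
\mu=2\beta\,\ell+\sum_{x}\Delta_x\,\delta_x,
\]
and the sum runs over the nodes of infinite degree. We keep the notation
$\N$ for the distribution of the marked tree $(\ct,M)$. The record
$\theta(x)$ is the first time at which $\lb\emptyset,x\lb$ is marked. The
pruned tree at time $q$, in its right-continuous version, and its mass are
\[
\ct_q=\{x\in\ct;\ M([0,q]\times\lb\emptyset,x\lb)=0\}
\quad\text{and}\quad \sigma_q=\bm(\ct_q).
\]
Let $(\theta_i,i\in I^R)$ be the jump times of $(\ct_q,q\ge0)$. They are
positive and distinct. At time $\theta_i$ a mark falls on the skeleton of
$\ct_{\theta_i-}$, and $\ct^i$ denotes the part of $\ct_{\theta_i-}$
above this mark, rooted at the mark.

For $p>0$, define the shift $\tau_p(\ct,M)=(\ct_p,M_p)$, where $M_p$
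consists of the marks that fall on the skeleton of $\ct_p$ after time
$p$, with $p$ subtracted from their times. The shift turns $\sigma_q$
into $\sigma_{p+q}$, and the family of the $(\theta_i,\ct^i)$ into the
family of the $(\theta_i-p,\ct^i)$ with $\theta_i>p$.

Let $\psi_p=\psi(p+\cdot)-\psi(p)$. The tree $\ct_p$ has distribution
$\N^{\psi_p}$ (\cite{adv}, Theorem 1.1). Given $\ct_p$, the measure $M_p$
is a mark process on $\ct_p$; this is the Markov property of the pruning
(\cite{ad12}, Lemma 5.3). Finally, the Girsanov formula states that
$\N^{\psi_p}=\expp{-\psi(p)\sigma}\N$ (\cite{ad12}, Lemma 6.2). We use
these results in the following combined form.

\begin{prop}[\cite{adv,ad12}]
\label{prop:shift}
For $p>0$ and any measurable function $F\ge 0$ of the marked tree:
\begin{equation}
\label{eq:shift}
\N[F\circ\tau_p]=\N\left[\expp{-\psi(p)\sigma}F\right].
\end{equation}
\end{prop}

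Taking $F=\ind_{\{\sigma=0\}}$ and using monotonicity, we see that
$\N$-a.e. $\sigma_q>0$ for all $q$.

The last fact concerns the pruning run backward in time. Let $\cf_q$ be
generated by the trees $\ct_{r-}$ with $r\ge q$ and the pairs
$(\theta_i,\ct^i)$ with $\theta_i\ge q$. For this backward filtration, an
adapted process that is right-continuous in $q$ is predictable.

\begin{theo}[Compensation formula; \cite{adh}, Section 3]
\label{theo:comp}
Let $(X_q,q>0)$ be predictable for the backward filtration. For any
measurable $G\ge0$:
\begin{equation}
\label{eq:comp}
\N\left[\sum_{i\in I^R}G(\theta_i,X_{\theta_i},\ct^i)\right]
=\int_0^{+\infty}dq\;\N\left[\sigma_q\int\bN[dT]\,
\expp{-\psi(q)\sigma(T)}\,G(q,X_q,T)\right].
\end{equation}
\end{theo}

In \cite{adh} the compensator is written
$\bm^{\ct_q}(dx)\,\bN^{\psi_q}[dT]\,dq$, where $x$ is the location of the
cut and $\bN^{\psi_q}$ is the measure $\bN$ built from $\psi_q$. We have
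integrated out $x$ and used that $\bN^{\psi_q}=\expp{-\psi(q)\sigma}\bN$,
by the Girsanov formula.

\section{Statement of the main result}
\label{sec:result}

For $q\ge0$, we set:
\[
\Theta_q=\int_{\ct_q}(\theta(x)-q)\,\bm(dx)=\int_q^{+\infty}\sigma_r\,dr,
\qquad \Theta=\Theta_0,
\]
where the second equality is Fubini's theorem. We shall see that $\Theta$
is finite. The grafting heights and the regrafted forest are
\[
h_i=\Theta_{\theta_i}
\quad\text{and}\quad
\cz^R=\sum_{i\in I^R}\delta_{(h_i,\ct^i)} .
\]

\begin{theo}[\cite{ad13}, Theorem 3.1]
\label{theo:main}
Under the Grey condition, for all $\lambda>0$, $\rho\ge0$ and every
measurable $\Phi\ge0$ on $\R_+\times\T$:
\begin{equation}
\label{eq:main}
\N\left[\sigma\expp{-\lambda\sigma-\rho\Theta-\langle\cz^R,\Phi\rangle}\right]
=\N\left[\sigma\expp{-\lambda\sigma-\rho H-\langle\cz^B,\Phi\rangle}\right].
\end{equation}
\end{theo}

Since $\sigma>0$, uniqueness of Laplace functionals shows that
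$(\sigma,\Theta,\cz^R)$ and $(\sigma,H,\cz^B)$ have the same distribution
under $\N$. The same grafting operation produces $(B^R,\ct^R)$ from
$(\Theta,\cz^R)$ and $(B,\ct)$ from $(H,\cz^B)$. This gives the theorem
and the corollary of the introduction.

\section{Proof of the main result}
\label{sec:proof}

For $p>0$, we set $\Q_p=\psi'(p)\,\sigma\expp{-\psi(p)\sigma}\,\N$. By
\eqref{eq:sigma} this is a probability measure, and it has the same null
sets as $\N$.

\subsection{An exchange formula}

Let $A$ be a random measure on $(0,+\infty)$ which is a function of the
marked tree. We call it \emph{homogeneous} if
$A((0,t])\circ\tau_p=A((p,p+t])$ for all $p,t>0$.

\begin{lem}
\label{lem:exchange}
Let $A$ be homogeneous. Assume that $\N[A(dq)]=a(q)\,dq$, where $a$ is
finite and continuous on $(0,+\infty)$ and tends to $0$ at $+\infty$.
Then, for all $p>0$:
\[
\Q_p\left[A((0,+\infty))\right]=a(p).
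\]
\end{lem}

\begin{proof}
By \eqref{eq:shift}, for all $p,t>0$:
\[
\N\left[\expp{-\psi(p)\sigma}A((0,t])\right]=\int_p^{p+t}a(q)\,dq .
\]
The left-hand side is a Laplace transform, finite on $(0,+\infty)$ and
evaluated at $\psi(p)$. We may therefore differentiate in $p$ under the
integral, which gives $\Q_p[A((0,t])]=a(p)-a(p+t)$. Let $t$ increase to
$+\infty$.
\end{proof}

The measure $\sigma_q\,dq$ is homogeneous, with $a(q)=1/\psi'(q)$ by
\eqref{eq:shift} and \eqref{eq:sigma}. Hence
$\Q_p[\Theta]=1/\psi'(p)$, and $\Theta$ is finite $\N$-a.e. As
$\sigma_q>0$, the map $q\mapsto\Theta_q$ is a decreasing bijection from
$[0,+\infty)$ onto $(0,\Theta]$. In particular, the heights $h_i$ are
distinct and smaller than $\Theta$.

\subsection{The regrafted forest under $\Q_p$}

Let $\cz^R_{<h}$ be the restriction of $\cz^R$ to $[0,h)\times\T$. The
two identities below have the same measure on their right-hand sides.
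This expresses that the grafting rate is constant under $\Q_p$.

\begin{prop}
\label{prop:rates}
Let $p>0$ and $\lambda=\psi(p)$. Let $F$ and $G$ be bounded non-negative
measurable functions such that, for some $\varepsilon>0$, $G(h,z,T)=0$
whenever $\sigma(T)\le\varepsilon$. Then:
\begin{align}
\label{eq:occ}
\Q_p\left[\int_0^\Theta F(h,\cz^R_{<h})\,dh\right]
&=\N\left[\sigma\expp{-\lambda\sigma}F(\Theta,\cz^R)\right],\\
\label{eq:jump}
\Q_p\left[\sum_{i\in I^R}G(h_i,\cz^R_{<h_i},\ct^i)\right]
&=\N\left[\sigma\expp{-\lambda\sigma}\int\bN[dT]\,
\expp{-\lambda\sigma(T)}G(\Theta,\cz^R,T)\right].
\end{align}
\end{prop}

\begin{proof}
Consider the process
\[
X_q=\left(\Theta_q,\cz^R_{<\Theta_q}\right)
=\Big(\Theta_q,\sum_{\theta_i>q}\delta_{(h_i,\ct^i)}\Big)
=(\Theta,\cz^R)\circ\tau_q .
\]
The second expression shows that $X$ is adapted and right-continuous,
hence predictable for the backward filtration. The third one shows that
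the random measures
\[
A_1(dq)=\sigma_q\,F(X_q)\,dq
\quad\text{and}\quad
A_2=\sum_{i\in I^R}G(X_{\theta_i},\ct^i)\,\delta_{\theta_i}
\]
are homogeneous. Their total masses are the random variables on the left
of \eqref{eq:occ} and \eqref{eq:jump}; for $A_1$, make the change of
variables $h=\Theta_q$. By \eqref{eq:shift}, together with
\eqref{eq:comp} for $A_2$, their intensities under $\N$ have densities
\begin{align*}
a_1(q)&=\N\left[\sigma\expp{-\psi(q)\sigma}F(\Theta,\cz^R)\right],\\
a_2(q)&=\N\left[\sigma\expp{-\psi(q)\sigma}\int\bN[dT]\,
\expp{-\psi(q)\sigma(T)}G(\Theta,\cz^R,T)\right].
\end{align*}
Both are finite, by \eqref{eq:sigma} and since
$\bN[\sigma>\varepsilon]<+\infty$. By dominated convergence they are
continuous and tend to $0$ at $+\infty$. Apply Lemma \ref{lem:exchange}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

Let $p>0$ be such that $\psi(p)=\lambda$. Suppose first that, for some
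$\varepsilon>0$, $\Phi(h,T)=0$ whenever $\sigma(T)\le\varepsilon$. By
\eqref{eq:bN}, the function $g$ of \eqref{eq:g} can be written
\begin{equation}
\label{eq:g2}
g(h)=\psi'(p)+\bN\left[\expp{-\lambda\sigma}
\left(1-\expp{-\Phi(h,\ct)}\right)\right],
\end{equation}
and so it is bounded by $\psi'(p)+\bN[\sigma>\varepsilon]$. We set:
\[
Y_h=\exp\left(-\langle\cz^R_{<h},\Phi\rangle\right)
\quad\text{and}\quad
y(h)=\Q_p\left[Y_h\ind_{\{\Theta\ge h\}}\right].
\]
Note that $Y_h=Y_\Theta=\expp{-\langle\cz^R,\Phi\rangle}$ for
$h\ge\Theta$. For $f$ bounded, non-negative and measurable,
\eqref{eq:occ} with $F(h,z)=f(h)\expp{-\langle z,\Phi\rangle}$ gives:
\begin{equation}
\label{eq:density}
\N\left[\sigma\expp{-\lambda\sigma}\,Y_\Theta\, f(\Theta)\right]
=\int_0^{+\infty}f(h)\,y(h)\,dh .
\end{equation}

It remains to compute $y$. At most $\sigma/\varepsilon$ of the trees
$\ct^i$ have mass larger than $\varepsilon$, so $Y$ is a step function.
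Summing its jumps, we get for $t\ge0$:
\[
1=Y_t\ind_{\{\Theta\ge t\}}+Y_\Theta\ind_{\{\Theta<t\}}
+\sum_{h_i<t}Y_{h_i}\left(1-\expp{-\Phi(h_i,\ct^i)}\right).
\]
Take expectations under $\Q_p$. The first term on the right gives $y(t)$.
The second gives $\psi'(p)\int_0^ty(h)\,dh$, by the definition of $\Q_p$
and \eqref{eq:density}. By \eqref{eq:jump}, \eqref{eq:g2} and
\eqref{eq:density}, the third gives
\[
\N\left[\sigma\expp{-\lambda\sigma}\,Y_\Theta\,\ind_{\{\Theta<t\}}
\big(g(\Theta)-\psi'(p)\big)\right]
=\int_0^t\big(g(h)-\psi'(p)\big)\,y(h)\,dh .
\]
Therefore
\[
y(t)=1-\int_0^tg(h)\,y(h)\,dh\quad\text{for all }t\ge0 .
\]
Since $g$ and $y$ are bounded, this forces
$y(t)=\exp(-\int_0^tg(h)\,dh)$. Now take $f(h)=\expp{-\rho h}$ in
\eqref{eq:density} and compare with \eqref{eq:Bismut} to obtain
\eqref{eq:main}.

For a general $\Phi$, apply this to
$\Phi(h,T)\ind_{\{\sigma(T)>\varepsilon\}}$ and let $\varepsilon$
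decrease to $0$. The trees of $\cz^R$ and $\cz^B$ have positive mass,
because $\bN[\sigma=0]=0$, and the measure
$\sigma\expp{-\lambda\sigma}\N$ is finite. So both sides of
\eqref{eq:main} pass to the limit by dominated convergence. \qed

\section{A direct derivation of the compensation formula}
\label{sec:comp}

A reader who accepts Theorem \ref{theo:comp} may skip this section. We
derive \eqref{eq:comp} from Theorem \ref{theo:Bismut} and Proposition
\ref{prop:shift} in the only case used above, namely
$X_q=(\Theta,\cz^R)\circ\tau_q$. The tool is the Mecke formula
(\cite{lp}, Theorem 4.1): for a Poisson point measure $\Pi$ with
intensity $\nu$ and a measurable $f\ge0$, the mean of
$\int f(x,\Pi)\,\Pi(dx)$ equals the mean of
$\int f(x,\Pi+\delta_x)\,\nu(dx)$.

For $y$ in the skeleton of $\ct$, let $\ct^+_y$ be the sub-tree above
$y$, rooted at $y$. Let $\ct^-_y$ be the rest of the tree, with $y$ kept
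as a leaf. For the Brownian excursion, a decomposition of the following
kind is in \cite{ew}, Section 5.

\begin{lem}
\label{lem:cut}
For any measurable $K\ge0$ on $\T^2$:
\[
\N\left[\int\mu(dy)\,K(\ct^-_y,\ct^+_y)\right]
=\N\left[\sigma\int\bN[dT]\,K(\ct,T)\right].
\]
\end{lem}

\begin{proof}
Since $\bm$ has full support, $\sigma(\ct^+_y)>0$. It is thus enough to
prove the formula with $K(T,T')\sigma(T')$ in place of $K(T,T')$. By
Fubini's theorem, the left-hand side is then
\begin{equation}
\label{eq:spine}
\N\left[\sigma\int_{\lb\emptyset,U\rb}\mu(dy)\,K(\ct^-_y,\ct^+_y)\right],
\end{equation}
which we compute with Theorem \ref{theo:Bismut}. On $\lb\emptyset,U\rb$,
the measure $\mu$ is $2\beta$ times the length, plus an atom at each
point where the grafted tree comes from the part $r\pi(dr)\P_r$ of $\bN$.
This atom has mass $r$, by the law of large numbers.

Let $u$ be the height of $y$ and write $H=u+u'$. Apply the Mecke formula
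to the atoms of $\mu$. Given $u$ and $u'$, the parts of $\cz^B$ strictly
below and strictly above $u$ are independent Poisson point measures, and
the weight of $(u,u')$ is $\expp{-\alpha u}du\,\expp{-\alpha u'}du'$. By
Theorem \ref{theo:Bismut} again, each part builds a tree with
distribution $\sigma\N$. Writing $T'\vee T''$ for two trees glued at
their roots, we find that \eqref{eq:spine} equals
\[
\iint\N[dT]\,\N[dT']\,\sigma(T)\sigma(T')\left(2\beta K(T,T')
+\int r^2\pi(dr)\int\P_r(dT'')\,K(T,T'\vee T'')\right).
\]
The Mecke formula for the Poisson point measure defining $\P_r$ gives
\[
r\iint\N[dT']\,\P_r(dT'')\,\sigma(T')K(T,T'\vee T'')
=\int\P_r(dT')\,\sigma(T')K(T,T').
\]
So \eqref{eq:spine} equals
$\iint\N[dT]\,\bN[dT']\,\sigma(T)\sigma(T')K(T,T')$, as required.
\end{proof}

Let $K_q(T,T')$ be the mean of $G(q,(\Theta,\cz^R),T')$ when
$(\Theta,\cz^R)$ is computed from a mark process on $T$. An extra mark
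$(q,y)$ creates a jump exactly when $y$ is in the skeleton of $\ct_q$. It
then removes $(\ct_q)^+_y$ and leaves $(\ct_q)^-_y$, on which the later
marks form a mark process. By the Mecke formula for $M$ and
\eqref{eq:shift}, the left-hand side of \eqref{eq:comp} is therefore
\[
\int_0^{+\infty}dq\;\N\left[\expp{-\psi(q)\sigma}
\int\mu(dy)\,K_q(\ct^-_y,\ct^+_y)\right].
\]
Since $\sigma=\sigma(\ct^-_y)+\sigma(\ct^+_y)$, Lemma \ref{lem:cut} turns
this into
\[
\int_0^{+\infty}dq\;\N\left[\sigma\expp{-\psi(q)\sigma}\int\bN[dT]\,
\expp{-\psi(q)\sigma(T)}\,G(q,(\Theta,\cz^R),T)\right].
\]
By \eqref{eq:shift}, this is the right-hand side of \eqref{eq:comp}.

\end{document}
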